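# The paraboline variety without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huang's theorem that the refined paraboline variety is equidimensional and that its regular locus is smooth and Zariski open. The same argument proves his comparison of the two paraboline varieties. We read off local equations for the paraboline locus from mapping cones of Herr complexes. This replaces both the global triangulation theorem and the auxiliary moduli space in his proof.

## 1. Statements and earlier work

Let $K/\mathbb Q_p$ have degree $d$ and uniformizer $\varpi$. Let $C/\mathbb Q_p$ be a sufficiently large finite extension, and let $\eta$ run over the embeddings $K\to C$. Uniformizers correspond to geometric Frobenius elements. Write $\chi$ for the cyclotomic character and $z^{\mathbf m}=\prod_\eta\eta(z)^{m_\eta}$ for the algebraic characters of $K^\times$.

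Fix $n=n_1+\dots+n_l$ and a continuous $\bar r:G_K\to \mathrm{GL}_n(k_C)$. Let $\mathfrak X$ be the rigid generic fibre of the framed deformation space of $\bar r$.

### The parameter space

We recall the definitions of [H, §3.1]. For each $i$ fix:

- an absolutely irreducible smooth representation $\rho_i=\operatorname{Ind}\tilde\tau_i$ of the Weil group, of dimension $n_i$, induced from the unramified extension of degree $e_i$, where $\tilde\tau_i$ is absolutely irreducible on inertia;
- integers $w^{(i)}_{\eta,1}<\dots<w^{(i)}_{\eta,n_i}=0$ for each $\eta$.

Let $\mathcal T_i$ be the space of continuous characters of $\varpi^{e_i\mathbb Z}\mathcal O_K^\times$. Let $\mathrm{Fl}_i$ be the product over $\eta$ of the full flag varieties of $\mathrm{GL}_{n_i}$. Put $\mathcal S_i=\mathcal T_i\times\mathrm{Fl}_i$, $\mathcal T=\prod\mathcal T_i$ and $\mathcal S=\prod\mathcal S_i$. Then $\mathcal S$ is smooth, and
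$$\dim\mathcal S=l+dl+d\sum_i\binom{n_i}{2}.\tag{1}$$

For $(\delta,\mathcal F)\in\mathcal S_i$, put $\rho_{i,\delta}=\operatorname{Ind}\big(\tilde\tau_i\otimes\operatorname{unr}(\delta(\varpi^{e_i}))\big)$. This Weil representation corresponds to a $(\varphi,\operatorname{Gal}(L/K))$-module $M_\delta$, for a fixed finite Galois extension $L/K$ [BS, Prop. 4.1]. The flags $\mathcal F$ give it a Hodge filtration with jumps $w^{(i)}$. Define the $(\varphi,\Gamma_K)$-module
$$E_i(\delta,\mathcal F)=\mathbf D(M_\delta,\mathcal F)(\delta^0).$$
Here $\mathbf D$ is Berger's functor, and $\delta^0$ is the character of $K^\times$ that equals $\delta$ on units and $1$ on $\varpi$.

Call $(\delta_i)\in\mathcal T$ *regular* if, for all $i<j$ and all flags over finite extensions,
$$\operatorname{Hom}(E_i,E_j)=0=\operatorname{Hom}(E_i,E_j(\chi)).\tag{2}$$
Lemma 3 describes the regular locus $\mathcal T_{\rm reg}$ explicitly and shows that it is Zariski open.

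Huang defines regularity by a list of excluded characters, and his proof uses (2) throughout that locus. The printed list has a sign error and omits ramified self-twists. The appendix shows that the theorem is false unless both are corrected. To cover every convention that implies (2), we allow any Zariski-open subset $\mathcal T^\circ$ of $\mathcal T$ contained in $\mathcal T_{\rm reg}$.

### The theorems

Let $U\subset\mathfrak X\times\mathcal S$ consist of the points $(r,s)$, with $s$ above $\mathcal T^\circ$, for which there is a $(\varphi,\Gamma_K)$-stable filtration
$$0=D_0\subset\dots\subset D_l=\mathbf D_{\rm rig}(r),\qquad D_i/D_{i-1}\cong E_{i,s},\tag{3}$$
possibly after a finite extension of coefficients. Let $V$ be the image of $U$ in $\mathfrak X\times\mathcal T$. Let $X$ and $Y$ be the reduced Zariski closures of $U$ and $V$. They are the refined paraboline variety and the paraboline variety.

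**Theorem A** ([H, Theorem 1.1 and §3.3]).

1. *$X$ is equidimensional of dimension $n^2+d\big(\frac{n(n-1)}2+l\big)$.*
2. *$U$ is Zariski open and dense in $X$.*
3. *$U$ is smooth, and the morphism $U\to\mathcal S$ is smooth.*

**Theorem B** ([H, Theorem 1.2]). *The projection $\Xi:X\to Y$ is proper, surjective and birational. The set $V$ is Zariski open in $Y$, one has $\Xi^{-1}(V)=U$, and $U\to V$ is an isomorphism.*

Theorem A is the main theorem of [H], and Theorem B transfers it to $Y$. We do not treat the separate automorphic results of [H, §4].

### Earlier proofs

The trianguline case of Theorem A is due to Breuil, Hellmann and Schraen [BHS1, Théorème 2.6]. Breuil and Ding prove the analogue for $Y$, using Kisin's potentially crystalline deformation rings [BD, Theorem 1.6]. Conti, Moakher and Quast [CMQ] treat the trianguline case for split reductive groups, working through a moduli space of rigidified triangulations as in [BHS1].

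Huang's proof follows [BHS1] and has five parts:

1. It constructs a moduli space of rigidified filtered modules, then passes to Hellmann's admissible locus and a framing torsor.
2. It extends the global triangulation theorem [KPX, §6.3], using blow-ups and cohomology of torsion modules.
3. It compares completed local rings, using pro-representability of filtered deformations and a normalization argument.
4. It deduces Zariski openness from constructibility of images.
5. For Theorem B, it controls degenerate filtrations by Sen polynomials.

### What is new

Proposition 2 replaces all five parts. It gives Zariski-local equations for the existence of (3), valid on all Artinian points. Zariski openness follows at once, and smoothness reduces to lifting extension classes.

The obstacle to a direct induction is that the cokernel of a map $F\to D$ of families need not be projective. We never form that cokernel. We use the mapping cone of Herr complexes, which is perfect everywhere. A degree-zero class of the cone supplies both the next extension of $F$ and its map to $D$.

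Cutting out a locus by the first differential of a perfect complex is the classical seesaw argument [Mu, §10]. The lifting and tangent-space arguments are standard in trianguline deformation theory [BC, §2.3]. We use no result of [H] or [BD], and no theorem on the interpolation of filtrations.

## 2. Standard facts

A *module over* an affinoid $C$-algebra $A$ means a finite projective $(\varphi,\Gamma_K)$-module over the relative Robba ring $\mathcal R_A$. Morphisms commute with $\varphi$ and $\Gamma_K$. A *test algebra* is a finite-dimensional local $C$-algebra.

Let $\Delta$ be the $p$-torsion subgroup of $\Gamma_K$, and let $\gamma$ topologically generate $\Gamma_K/\Delta$. The Herr complex
$$\mathcal C(M)=[M^\Delta\to M^\Delta\oplus M^\Delta\to M^\Delta]$$
lies in degrees $0,1,2$ and is exact in $M$. Its first differential is $\partial=(\varphi-1,\gamma-1)$. Write $H^q(M)$ for its cohomology and, over a field, $h^q(M)$ for the dimension.

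**(F1) Finiteness.** The complex $\mathcal C(M)$ is perfect over $A$, and $\mathcal C(M)\otimes^{\mathbf L}_AB\simeq\mathcal C(M_B)$ for every affinoid $A$-algebra $B$ [KPX, Theorems 4.4.2, 4.4.3].

**(F2) Extensions.** One has $H^0(E^\vee\otimes F)=\operatorname{Hom}(E,F)$. Every $1$-cocycle of $E^\vee\otimes F$ equals $\partial\sigma$ for a $\Delta$-invariant $\mathcal R_A$-linear section $\sigma$ of an extension $0\to F\to F'\to E\to0$. This identifies $H^1(E^\vee\otimes F)$ with $\operatorname{Ext}^1(E,F)$. See [Ch, Lemme 2.2] and [Po, §2].

**(F3) Duality and Euler characteristic.** Over a finite extension of $C$, the space $H^2(M)$ is dual to $H^0(M^\vee(\chi))$, and $h^0(M)-h^1(M)+h^2(M)=-d\operatorname{rk}M$ [Li].

**(F4) Galois representations.** The functor $\mathbf D_{\rm rig}$ is defined in affinoid families and commutes with base change [KPX, Theorem 2.2.17]. Over test algebras, it is an equivalence from deformations of $r$ to deformations of $\mathbf D_{\rm rig}(r)$ ([BC, §§2.2–2.3], [BHS2, §3.6]). The completion of $\mathfrak X$ at $r$ represents the framed deformations of $r$ [Ki, 2.3.3, 2.3.5].

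**(F5) Berger's functor.** Over a finite extension of $\mathbb Q_p$, the functor $\mathbf D$ on filtered $(\varphi,N,G_K)$-modules is a fully faithful tensor functor. Its essential image is closed under submodules [Be, Théorème A, Corollaire III.2.5]. The rank-one object with smooth Weil character $\psi$ and jumps $-\mathbf m$ corresponds to $\mathcal R(\psi z^{\mathbf m})$, in the normalization of [KPX, §6.2].

We also use an elementary fact about perfect complexes.

**(F6) Minimal complexes.** Let $P$ be perfect over $A$, and let $x:A\to k$ be a map to a field. There is an $a\in A$ with $x(a)\ne0$ such that $P[1/a]$ is represented by a complex of free $A[1/a]$-modules of rank $\dim_kH^q(P\otimes^{\mathbf L}k)$ in degree $q$. To see this, localize to get a finite free complex, and split off matrix entries that are nonzero at $x$ until none remain.

## 3. Equations for the existence of a filtration

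Given a morphism $f:F\to D$ and a module $E$, all over $A$, put
$$P(E,f)=\operatorname{Cone}\big(\mathcal C(E^\vee\otimes F)\to\mathcal C(E^\vee\otimes D)\big).$$
By (F1), this complex is perfect and commutes with base change.

**Lemma 1.** *A class $\xi\in H^0(P(E,f))$ gives an extension $0\to F\to F'\to E\to0$ and a morphism $f':F'\to D$ extending $f$.*

*Suppose that, after a base change $A\to B$, the map $f_B$ is an isomorphism onto an $\mathcal R_B$-direct summand $D'\subset D_B$. Then*
$$P(E,f)\otimes^{\mathbf L}B\simeq\mathcal C\big(E_B^\vee\otimes(D_B/D')\big),$$
*and $\xi_B$ is the morphism $E_B\to D_B/D'$ induced by $f'_B$.*

*Proof.* Represent $\xi$ by a pair $(c,h)$, where $c$ is a $1$-cocycle of $E^\vee\otimes F$, $h\in(E^\vee\otimes D)^\Delta$, and $\partial h=fc$. By (F2), there is an extension $F'=F\oplus\sigma(E)$ with $\partial\sigma=c$. Define $f'$ by $f'|_F=f$ and $f'\sigma=h$. The equation $\partial h=fc$ says that $f'$ commutes with $\varphi$ and $\gamma$. It also commutes with $\Delta$, so it is a morphism.

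The cone of an injective map of complexes is quasi-isomorphic to its cokernel. This quasi-isomorphism sends $(c,h)$ to $h \bmod D'$. ∎

Now fix modules $D,E_1,\dots,E_l$ over $A$, of constant positive ranks, with $\operatorname{rk}D=\sum\operatorname{rk}E_i$. The letter $u$ will denote a map $A\to B$ to a test algebra.

An *$i$-chain at $u$* is a sequence
$$0=D_0\subset\dots\subset D_i\subset D_B$$
of $(\varphi,\Gamma_K)$-stable $\mathcal R_B$-direct summands with $D_j/D_{j-1}\cong E_{j,B}$ for $1\le j\le i$. In an $l$-chain one has $D_l=D_B$, by rank.

**Proposition 2.** *Let $x:A\to k$ be a map to a finite extension of $C$. Suppose there is an $m$-chain $D^x_\bullet$ at $x$ such that*
$$\dim_k\operatorname{Hom}(E_{i,k},D_k/D^x_{i-1})=1\qquad(1\le i\le m).$$

*(a) If $m=l$, there are an ideal $I\subset A$ and an element $a\in A$, with $x(a)\neq0$, having the following property. Whenever $u(a)$ is a unit, an $l$-chain at $u$ exists if and only if $u(I)=0$. It is then unique.*

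*(b) If $m<l$ and $\operatorname{Hom}(E_{m+1,k},D_k/D^x_m)=0$, there is an $a\in A$ with $x(a)\ne0$ such that no $u$ with $u(a)$ a unit admits an $(m+1)$-chain.*

*Proof.* To *shrink* means to multiply $a$ by an element that is nonzero at $x$. For $i=0,\dots,m$ we construct:

- an ideal $I$ and an element $a$ with $x(a)\ne0$;
- a successive extension $F$ of $E_1,\dots,E_i$ over $A/I$;
- a morphism $f:F\to D_{A/I}$.

These will satisfy:

> $(*_i)$ If $u(a)$ is a unit and $D_\bullet$ is an $i$-chain at $u$, then $u(I)=0$ and $f_B$ is an isomorphism onto $D_i$.

For $i=0$, take $I=0$, $a=1$ and $F=0$.

Suppose $(*_i)$ holds, with $i\le m$ and $i<l$. Form $P=P(E_{i+1},f)$ over $A/I$. For every $u$ and $D_\bullet$ as in $(*_i)$, Lemma 1 gives
$$H^q(P\otimes^{\mathbf L}B)=0\quad(q<0),\qquad H^0(P\otimes^{\mathbf L}B)=\operatorname{Hom}(E_{i+1,B},D_B/D_i).\tag{4}$$
In particular this holds at $x$.

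If $i=m$ and we are in case (b), then by (F6) we may shrink so that $P[1/a]$ is a free complex in degrees $\ge1$. The Hom group in (4) then vanishes for every such $u$. This proves (b).

If $i<m$, then by (F6) we may shrink so that $P[1/a]$ is represented by a free complex
$$R\xrightarrow{(b_1,\dots,b_s)}R^s\longrightarrow\cdots,\qquad R=(A/I)[1/a],$$
starting in degree $0$. Let $I'\subset A$ be generated by $I$ and lifts of numerators of the $b_j$. The first differential vanishes modulo $I'$, so
$$H^0(P\otimes^{\mathbf L}A/I')[1/a]=(A/I')[1/a].$$
Choose $\xi\in H^0(P\otimes^{\mathbf L}A/I')$ whose image is a power of $a$. Lemma 1 turns $\xi$ into an extension $F'$ and a morphism $f':F'\to D_{A/I'}$.

We check $(*_{i+1})$ for $(I',a,F',f')$. Let $D_\bullet$ be an $(i+1)$-chain at $u$, with $u(a)$ a unit. By (4), the embedding
$$\iota:E_{i+1,B}\cong D_{i+1}/D_i\hookrightarrow D_B/D_i$$
is an element of $\ker(B\to B^s)$. Its annihilator in $B$ is zero, so it is a unit of the Artinian local ring $B$. Hence all $u(b_j)$ vanish, and $u(I')=0$.

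Now $\xi_B$ is also a unit of $B$, so it is a unit multiple of $\iota$. Thus $f'_B$ induces isomorphisms $F_B\to D_i$ and $E_{i+1,B}\to D_{i+1}/D_i$. It is therefore an isomorphism onto $D_{i+1}$. This completes the induction.

Suppose $m=l$. The statements $(*_i)$ give uniqueness and the "only if" part of (a). For the converse, consider $P(D,f)$ over $A/I$. It is acyclic at $x$, because $f_k$ is an isomorphism. By (F6), we may shrink so that $P(D,f)[1/a]$ is acyclic. The exact sequence
$$\operatorname{Hom}(D_{A/I},F)\to\operatorname{End}(D_{A/I})\to H^0(P(D,f))$$
then gives a morphism $g$ with $fg=a^N\cdot\mathrm{id}$ for some $N$.

If $u(I)=0$ and $u(a)$ is a unit, it follows that $f_B$ is surjective. Its source and target are projective of equal rank, so it is an isomorphism. The filtration of $F_B$ gives an $l$-chain at $u$. ∎

Only complexes of $A$-modules were localized. Every $(\varphi,\Gamma_K)$-module in the proof is defined over an affinoid algebra.

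## 4. Openness, smoothness and dimension

We prove a statement for arbitrary graded pieces.

**Theorem C.** *Let $S$ be a smooth equidimensional rigid space carrying families of modules $E_1,\dots,E_l$ of ranks $n_1,\dots,n_l$. Let $S^\circ\subset S$ be Zariski open. Suppose that at each point of $S^\circ$:*

- **(H1)** *$E_i$ has only scalar endomorphisms, and $\operatorname{Hom}(E_i,E_j)=0$ for $i<j$;*
- **(H2)** *$\operatorname{Hom}(E_i,E_j(\chi))=0$ for $i<j$.*

*Define $U\subset\mathfrak X\times S^\circ$ by (3), and let $X$ be its reduced Zariski closure in $\mathfrak X\times S$. Then $U$ is Zariski open in $X$ and Zariski dense in every affinoid open of $X$. The morphism $U\to S$ is smooth of relative dimension*
$$\nu=n^2-l+d\sum_{i<j}n_in_j,$$
*and $X$ is equidimensional of dimension $\dim S+\nu$.*

*Proof.* **Step 1: openness.** Let $\operatorname{Sp}A$ be any affinoid open of $\mathfrak X\times S$. Let $D$ be the module of the universal representation over $A$, and write $\mathbb V(I)$ for the zero set of an ideal $I$.

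At a point $x\in U\cap\operatorname{Sp}A$, (H1) gives $\operatorname{Hom}(E_i,D/D_{i-1})=\operatorname{End}(E_i)$, which is one-dimensional. Take $I$ and $a$ from Proposition 2(a), and shrink so that $\{a\ne0\}$ lies over $S^\circ$. Then
$$U\cap\{a\ne0\}=\mathbb V(I)\cap\{a\ne0\}.\tag{5}$$

Thus $U\cap\operatorname{Sp}A$ is Zariski locally closed, say equal to $\mathbb V(J)\setminus\mathbb V(J')$. Its closure is defined by the saturation $(J:J'^\infty)$. Its complement in that closure is defined by $(J:J'^\infty)+J'$.

These ideals commute with flat base change, hence with restriction to affinoid subdomains. So the local closures glue to a closed analytic subset, which is necessarily $X$. The local complements glue to the closed analytic subset $X\setminus U$. This proves openness and density.

**Step 2: smoothness.** Let $Z=\operatorname{Sp}(A/I)\cap\{a\ne0\}$, with its possibly nonreduced structure. We verify the infinitesimal lifting criterion for $Z\to S$ at an arbitrary point $(r,s)$. After enlarging $C$, we may assume this point is rational.

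Let $B'\to B$ be a surjection of test algebras with residue field $C$. Take $(r_B,s_B)\in Z(B)$ above $(r,s)$, and a lift $s_{B'}$ of $s_B$. By Proposition 2, $\mathbf D_{\rm rig}(r_B)$ has an $l$-chain $D_\bullet$. We lift its terms to $B'$ one at a time.

Suppose $D'_{i-1}$ is a successive extension of $E_{1,B'},\dots,E_{i-1,B'}$ lifting $D_{i-1}$. Put $M=E_{i,B'}^\vee\otimes D'_{i-1}$. By (H2) and duality, the reduction of $M$ to $C$ has $H^2=0$. By (F6), $\mathcal C(M)$ is represented by a free complex in degrees $0$ and $1$. Hence $H^1(M)\to H^1(M_B)$ is surjective, and the extension $D_i$ lifts to an extension $D'_i$.

By (F4), $D'_l$ comes from a representation over $B'$ lifting $r_B$. Lifting the basis gives a point of $\mathfrak X(B')$. By Proposition 2, this point and $s_{B'}$ define a point of $Z(B')$. So $Z\to S$ is smooth.

In particular $Z$ is reduced. By (5) and Step 1, it is an open subspace of $X$. Such subspaces cover $U$, so $U\to S$ is smooth.

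**Step 3: dimension.** We compute the tangent space $T$ of the fibre $Z_s$ at $r$. Now write $D=\mathbf D_{\rm rig}(r)$ and $\mathfrak g=D^\vee\otimes D$. Let $\mathfrak n\subset\mathfrak g$ consist of the linear maps sending each $D_i$ into $D_{i-1}$. By Proposition 2, $T$ consists of the framed first-order deformations whose module $\tilde D$ has a chain with graded pieces $E_i[\epsilon]$.

Such a chain exists exactly when the class of $\tilde D$ lies in the image of $H^1(\mathfrak n)\to H^1(\mathfrak g)$. Indeed, a cocycle with values in $\mathfrak n$ makes $D_\bullet[\epsilon]$ a chain of this kind. Conversely, such a chain reduces to $D_\bullet$ by uniqueness, and each map $\operatorname{gr}_i\tilde D\to\operatorname{gr}_iD$ has an equivariant section. By projectivity, these sections are induced by a filtered linear section $\sigma:D\to\tilde D$. After averaging $\sigma$ over $\Delta$, the cocycle $\partial\sigma$ has values in $\mathfrak n$.

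By (F4), framed first-order deformations surject onto $H^1(\mathfrak g)$, with kernel of dimension $n^2-h^0(\mathfrak g)$. The exact sequence
$$0\to H^0(\mathfrak n)\to H^0(\mathfrak g)\to H^0(\mathfrak g/\mathfrak n)\to H^1(\mathfrak n)\to H^1(\mathfrak g)$$
therefore gives
$$\dim T=n^2-h^0(\mathfrak g/\mathfrak n)+h^1(\mathfrak n)-h^0(\mathfrak n).$$

The module $\mathfrak g/\mathfrak n$ contains $\bigoplus_iE_i^\vee\otimes E_i$. The quotient has graded pieces $E_i^\vee\otimes E_j$ with $i<j$. So (H1) gives $h^0(\mathfrak g/\mathfrak n)=l$. Since $\operatorname{rk}\mathfrak n=\sum_{i<j}n_in_j$, the Euler characteristic formula yields
$$\dim T=\nu+h^2(\mathfrak n).\tag{6}$$
The graded pieces of $\mathfrak n$ are the $E_j^\vee\otimes E_i$ with $i<j$. Hence $h^2(\mathfrak n)=0$ by (H2) and duality.

Finally, $U$ meets every irreducible component of every affinoid open of $X$. Each component therefore has dimension $\dim S+\nu$. ∎

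## 5. Proof of Theorem A

We check that Theorem C applies to $\mathcal S$.

**The modules $E_i$ form families.** Berger's construction [Be, §II.2] works over an affinoid $\operatorname{Sp}A\subset\mathcal S_i$, as follows. Put $M=M_\delta$. Regard $\mathcal R_{L,A}\otimes_{L_0\otimes A}M$ as a vector bundle on a relative half-open annulus.

The divisor $t=0$ is a disjoint union of pieces indexed by large integers $q$. Berger's map $\iota_q$ identifies the completion of the bundle along the $q$-th piece with $\Lambda_q\otimes_{L\otimes A}M_L$, where $\Lambda_q=(L(\mu_{p^q})\otimes A)[[t]]$. Take the subsheaf of sections whose expansions lie in
$$\sum_j t^{-j}\Lambda_q\otimes_{L\otimes A}\operatorname{Fil}^jM_L\qquad\text{for all }q.$$

In a local basis adapted to the filtration, this operation multiplies basis vectors by powers of $t$. The result is therefore a vector bundle, and its formation commutes with base change. It is Galois stable. It is isomorphic to its Frobenius pullback because $\iota_{q+1}\varphi=\iota_q$.

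Such a bundle comes from a finite projective $\varphi$-module [KPX, Prop. 2.2.7]. Galois descent to $\mathcal R_A$, followed by the twist by $\delta^0$, gives the family $E_i$. Over a test algebra this is Berger's definition, with the coefficients acting by functoriality.

**Morphisms.** Let $\Sigma_{ij}$ be the set of characters $\psi z^{\mathbf m}$ of $K^\times$, over $\overline C$, such that $\psi$ is smooth and
$$\rho_i\otimes\psi\cong\rho_j,\qquad m_\eta\ge w^{(i)}_{\eta,q}-w^{(j)}_{\eta,q}\quad\text{for all }\eta,q.\tag{7}$$
This set is empty unless $n_i=n_j$ and $e_i=e_j$.

**Lemma 3.** *(a) Over a test algebra $B$,*
$$\operatorname{Hom}\big(E_i(\delta,\mathcal F),E_i(\delta,\mathcal F')\big)=\{b\in B: b\mathcal F\subset\mathcal F'\}.$$
*In particular, these modules are isomorphic only if $\mathcal F=\mathcal F'$. Over a field, the Hom space is one-dimensional if $\mathcal F=\mathcal F'$ and zero otherwise.*

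*(b) A point $(\delta_i)$ fails to be regular exactly when some $\delta_i/\delta_j$, with $i<j$, is the restriction of an element of $\Sigma_{ij}\cup\chi\Sigma_{ij}$. The set $\mathcal T_{\rm reg}$ is Zariski open.*

*Proof.* (a) Untwist by $\delta^0$ and apply full faithfulness of $\mathbf D$. A morphism becomes an endomorphism of $\rho_{i,\delta}$ carrying $\mathcal F$ into $\mathcal F'$. The reduction of $\rho_{i,\delta}$ is absolutely irreducible. By Burnside's theorem and Nakayama's lemma, its image spans the full matrix algebra over $B$. So the endomorphism is a scalar.

(b) Enlarge the coefficient field, and extend each $\delta_i$ arbitrarily to a character $\tilde\delta_i$ of $K^\times$. The projection formula gives $\rho_{i,\delta_i}\cong\rho_i\otimes(\tilde\delta_i/\delta_i^0)$. As the flags vary, $E_i$ therefore runs through the modules $\mathbf D(M_i)(\tilde\delta_i)$, where $M_i$ has Weil representation $\rho_i$ and jumps $w^{(i)}$.

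For a character $\theta$, a nonzero morphism $\mathbf D(M_i)(\theta)\to\mathbf D(M_j)$ embeds $\mathcal R(\theta)$ in $\mathbf D(M_i^\vee\otimes M_j)$. By (F5), $\theta=\psi z^{\mathbf m}$ with $\psi$ smooth, and the morphism comes from a filtered map $M_i(\theta)\to M_j$. This map is bijective by irreducibility. Its source has Weil representation $\rho_i\otimes\psi$ and jumps $w^{(i)}-\mathbf m$, so (7) holds.

Conversely, if (7) holds, choosing corresponding flags gives a nonzero morphism. Taking $\theta=\tilde\delta_i/\tilde\delta_j$ and $\theta=\chi^{-1}\tilde\delta_i/\tilde\delta_j$ proves the first assertion.

Only finitely many $\psi$ occur, since $\psi^{n_i}=\det\rho_j/\det\rho_i$. On an affinoid of $\mathcal T_i$, the valuation of $\delta(p^{e_i})$ is bounded. This bounds $\sum_\eta m_\eta$, while (7) bounds each $m_\eta$ below. Each affinoid thus contains only finitely many excluded characters, so they form a closed analytic subset. ∎

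Let $S^\circ$ be the preimage of $\mathcal T^\circ$ in $\mathcal S$. Lemma 3(a) and (2) give (H1) and (H2). Theorem C applies, and (1) gives
$$\dim X=n^2+dl+d\Big(\sum_i\binom{n_i}2+\sum_{i<j}n_in_j\Big)=n^2+d\Big(l+\binom n2\Big).$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

We use that a proper morphism sends closed analytic subsets to closed analytic subsets, and is finite if its fibres are finite [BGR, §9.6.3].

The projection $\mathfrak X\times\mathcal S\to\mathfrak X\times\mathcal T$ is proper. The preimage of $Y$ contains $X$, and the image of $X$ is closed and contains $V$. So $\Xi:X\to Y$ is proper and surjective.

**Step 1: $\Xi^{-1}(V)=U$.** Over a finite extension of $C$, let $x=(r,\delta,\mathcal F)\in U$ have chain $D_\bullet$. Let $x'=(r,\delta,\mathcal F')$ with $\mathcal F'\ne\mathcal F$. We show that $x'\notin X$.

Write $E_i$ and $E'_i$ for the modules at $x$ and $x'$. Let $m+1$ be the first index at which the flags differ. Then $D_0\subset\dots\subset D_m$ is an $m$-chain at $x'$ satisfying the hypothesis of Proposition 2.

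We have $\operatorname{Hom}(E'_{m+1},E_j)=0$ for $j=m+1$ by Lemma 3(a), and for $j>m+1$ by (2). Hence $\operatorname{Hom}(E'_{m+1},D_l/D_m)=0$. Proposition 2(b) gives a function on an affinoid neighbourhood of $x'$ that vanishes on $U$ but not at $x'$. By the density assertion of Theorem C, $x'\notin X$.

It follows that $V=Y\setminus\Xi(X\setminus U)$ is Zariski open and that $U\to V$ is proper.

**Step 2: injectivity over test algebras.** Let $(r,\delta,\mathcal F)$ and $(r,\delta,\mathcal F')$ belong to $U(B)$. By the proof of Theorem C they have chains $D_\bullet$ and $D'_\bullet$, with graded pieces $E_i$ and $E'_i$.

For $i<j$ we have $\operatorname{Hom}(E_i,E'_j)=0$. This holds over the residue field by (2), and hence over $B$ by filtering with powers of the maximal ideal. Thus the map $D_i\to\mathbf D_{\rm rig}(r)/D'_i$ is zero. By symmetry $D_i=D'_i$. So $E_i\cong E'_i$, and Lemma 3(a) gives $\mathcal F=\mathcal F'$.

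The proper morphism $U\to V$ is therefore finite, and its fibre over each point $y$ is $\operatorname{Sp}k(y)$. By Nakayama's lemma it is a closed immersion. It is surjective and $V$ is reduced, so it is an isomorphism. Since $U$ and $V$ are dense, $\Xi$ is birational. ∎

## Appendix. The printed regularity condition

This appendix is not used in the proofs above.

In [H, §3.2], twist-equivalent types are normalized to be equal. The excluded ratios $\delta_i/\delta_j$ are then printed as $z^{\mathbf m}$ and $\chi z^{-\mathbf m}$, with $\mathbf m$ as in (7). By Lemma 3(b), condition (2) requires excluding $\psi z^{\mathbf m}$ and $\chi\psi z^{\mathbf m}$, where $\psi$ runs over the self-twists of $\rho_i$. The following points $x=(r,s)$ are regular according to the printed list.

**The sign.** Take $K=\mathbb Q_p$ and $n=l=3$. Choose $\delta_1,\delta_3$ with $v_p(\delta_1(p))=1=-v_p(\delta_3(p))$ and with $\delta_1/\delta_3$ of non-integral weight. The nonsplit extension of $\mathcal R(\delta_3)$ by $\mathcal R(\delta_1)$ is $\mathbf D_{\rm rig}(r')$ for a representation $r'$ [Co]. The character $\delta_2=\delta_1/(\chi z)$ is unitary. Put $r=r'\oplus\delta_2$.

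**The self-twists.** Take $l=2$, equal weights, and $\rho_1=\rho_2$ with a ramified self-twist $\psi$. Choose the second parameter so that $E_2=\mathbf D_{\rm rig}(r')$. This is possible because weak admissibility of an irreducible filtered module is the single equation $t_H=t_N$. Take $\delta_1=\chi\psi\delta_2$, with flags such that $E_1\cong E_2(\chi)$. Put $r=r'(\chi)\oplus r'$.

In both examples, (H1) holds at $s$, and (H2) fails exactly for the pair $(1,2)$. The fibre $Z_s$ is still smooth. Indeed, only the case $i=2$ of the lifting argument changes, and on the fibre it asks for surjectivity of
$$H^1(E_2^\vee\otimes E_1)\otimes_CB'\to H^1(E_2^\vee\otimes E_1)\otimes_CB.$$
Since $\mathfrak n$ surjects onto $E_2^\vee\otimes E_1$, we have $h^2(\mathfrak n)>0$. So (6) gives $\dim_x Z_s>\nu$.

Let $X'$ be the variety defined using the printed list. It contains the reduced space $Z_s$. Applying Theorem C to the two summands of $r$ and taking direct sums shows that $T_xX'\to T_s\mathcal S$ is surjective. Hence $\dim T_xX'>\dim\mathcal S+\nu$, and $X'$ is not smooth of the asserted dimension at $x$. Each of the two corrections is therefore needed.

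## References

- **[BC]** J. Bellaïche, G. Chenevier, *Families of Galois representations and Selmer groups*, Astérisque 324 (2009).
- **[Be]** L. Berger, *Équations différentielles $p$-adiques et $(\varphi,N)$-modules filtrés*, Astérisque 319 (2008).
- **[BGR]** S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.
- **[BD]** C. Breuil, Y. Ding, *Bernstein eigenvarieties*, arXiv:2109.06696.
- **[BHS1]** C. Breuil, E. Hellmann, B. Schraen, *Une interprétation modulaire de la variété trianguline*, Math. Ann. 367 (2017).
- **[BHS2]** C. Breuil, E. Hellmann, B. Schraen, *A local model for the trianguline variety and applications*, Publ. Math. IHÉS 130 (2019).
- **[BS]** C. Breuil, P. Schneider, *First steps towards $p$-adic Langlands functoriality*, J. reine angew. Math. 610 (2007).
- **[Ch]** G. Chenevier, *Sur la densité des représentations cristallines de $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$*, Math. Ann. 355 (2013).
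- **[Co]** P. Colmez, *Représentations triangulines de dimension 2*, Astérisque 319 (2008).
- **[CMQ]** A. Conti, M. Moakher, J. Quast, *The trianguline variety for reductive groups*, arXiv:2607.02215.
- **[H]** S. Huang, *Families of paraboline $(\varphi,\Gamma_K)$-modules*, arXiv:2304.06525.
- **[KPX]** K. Kedlaya, J. Pottharst, L. Xiao, *Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules*, J. Amer. Math. Soc. 27 (2014).
- **[Ki]** M. Kisin, *Moduli of finite flat group schemes, and modularity*, Ann. of Math. 170 (2009).
- **[Li]** R. Liu, *Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring*, Int. Math. Res. Not. (2008).
- **[Mu]** D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.
- **[Po]** J. Pottharst, *Analytic families of finite-slope Selmer groups*, Algebra Number Theory 7 (2013).
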